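# A short proof of the Strohmaier–Zelditch formula for the second wave-trace coefficient of a stationary spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strohmaier and Zelditch computed the second non-zero coefficient of the wave trace of a spatially compact stationary spacetime. Their proof uses the Hadamard expansion, analytically continued Riesz distributions and wavefront set calculus. We give a short proof that needs none of these. A conformal change makes the Killing orbits geodesics. Up to a negligible error, the propagator is then a volume factor times a flat Klein–Gordon propagator, and the coefficient comes from one Gaussian integral. We also show that two of the five terms in the formula together integrate to zero.

## 1. Introduction

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\ge 3$ and signature $(-,+,\dots,+)$. Let $Z$ be a complete future-directed timelike Killing field, and let $\Sigma$ be a compact spacelike Cauchy hypersurface with induced metric $h$ and future unit normal $\nu$. Put
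$$u=|Z|=(-g(Z,Z))^{1/2},\qquad N=-g(Z,\nu),\qquad \Box=-\operatorname{tr}_g\nabla^2+W,$$
where $W$ is smooth and real, with $ZW=0$.

By [SZ1], the operator $iZ$ on the smooth solutions of $\Box f=0$ has discrete spectrum, and its generalized eigenfunctions span a dense subspace. The *wave trace* is the distribution $T(t)=\sum_\lambda e^{-i\lambda t}$, with eigenvalues counted by algebraic multiplicity. The coefficients $c_k$ are defined in [SZ1, SZ2] by the expansion
$$T\sim c_0\mu_{n-1}+c_1\mu_{n-2}+c_2\mu_{n-3}+\cdots\qquad\text{at }t=0 .$$
Here $\mu_\alpha$ is the unique even homogeneous distribution of degree $-\alpha$ on $\mathbb R$ with
$$\langle\mu_\alpha,e^{-t^2}\rangle=\pi. \tag{1}$$
By the reflection formula, this is the distribution $\cos(\frac{\pi\alpha}{2})\Gamma(\frac{\alpha+1}{2})|t|^{-\alpha}$ of [SZ2].

After sufficiently many terms, the remainder is continuous near $0$ and vanishes at $0$. The last condition fixes the coefficient of the constant $\mu_0$, which is $c_2$ when $n=3$. Thus $c_0,c_1,c_2$ are determined by
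$$\langle T,\varphi(\cdot/\varepsilon)\rangle=\varepsilon^{2-n}\Big(\langle c_0\mu_{n-1}+\varepsilon c_1\mu_{n-2}+\varepsilon^2c_2\mu_{n-3},\varphi\rangle+o(\varepsilon^2)\Big),\qquad \varepsilon\downarrow0, \tag{2}$$
for even $\varphi\in C_c^\infty(\mathbb R)$. We shall prove (2) directly.

**Theorem** ([SZ2, Theorem 1.3]). *We have $c_1=0$ and $c_2=\frac12\pi^{-n/2}\int_\Sigma\tilde c_2\,d\mathrm{Vol}_h$, where*
$$\begin{aligned}\tilde c_2={}&\Big(\frac{\mathrm{scal}}6-W\Big)Nu^{2-n}-\frac{n-2}{6}\mathrm{Ric}(Z,Z)\,Nu^{-n}+\frac{n(n-2)}{12}\,g(\nabla_ZZ,\nabla_ZZ)\,Nu^{-n-2}\\&+\frac13\mathrm{Ric}(\nu,Z)\,u^{2-n}+\frac{n-2}{3}\,g(\nabla_Z^2Z,\nu)\,u^{-n}.\end{aligned}\tag{3}$$
*In particular, this integral is a spectral invariant.*

**Previous work.** The only rigorous proof I know is that of [SZ2]. It starts from the Hadamard expansion with its remainder theorem. It restricts the holomorphic family of Riesz distributions to the Killing orbits by wavefront set calculus (see Ronge [R] for details). It then expands complex powers of the Lorentzian distance, and their normal derivatives, along these accelerated curves.

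Earlier, Fursaev [F1, F2] derived the corresponding heat coefficients from those of a family of magnetic Laplacians. His derivation assumes positivity conditions and, as he states in [F1], is not intended as a rigorous proof.

**What is new.** Sections 2–5 prove the theorem in full generality. Beyond the spectral facts recalled above, they use only textbook material:

- well-posedness, finite propagation speed and energy estimates for wave equations ([BGP, Ch. 3], [H, §23.2]);
- interior elliptic estimates;
- the Gauss lemma, the second-order expansion of the volume density in normal coordinates, and the formulas for a conformal change of metric.

There are no transport equations, Riesz distributions, wavefront sets or analytic continuations, and no expansion of the orbit or of the distance function.

Section 6, which is not needed for the theorem, shows that the second line of (3) integrates to zero. This sharpens the invariance result obtained in [SZ2, §4] from the Pohozaev–Schoen identity.

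**Sources of the ideas.** The metric $u^{-2}g$ is standard in thermal field theory [DK, F1]. In [SZ2] it is used only after the theorem has been proved. The trace formula (5) is from [SZ1] and is reproved here. Comparison with a flat propagator in normal coordinates is the first step of Hadamard's construction and of the momentum-space expansion of Bunch and Parker [BP]. Rescaled metrics are used in [HW], and rescaled test functions along a geodesic in [R].

## 2. Reduction to $|Z|=1$

Put $\hat g=u^{-2}g$. Since $Zu=0$, the field $Z$ is a unit Killing field for $\hat g$. Write
$$A=u\operatorname{tr}_g\nabla^2u,\qquad B=g(\nabla u,\nabla u).$$
The conformal change formulas [B, 1.159] give
$$\widehat{\mathrm{Ric}}=\mathrm{Ric}+(n-2)u^{-1}\nabla^2u+u^{-2}\big(A-(n-1)B\big)g,$$
$$\widehat{\mathrm{scal}}=u^2\mathrm{scal}+2(n-1)A-n(n-1)B,$$
$$u^{\frac n2+1}\,\Box\,u^{1-\frac n2}=-\operatorname{tr}_{\hat g}\hat\nabla^2+\hat W,\qquad \hat W=u^2W+\tfrac{n-2}{2}A-\tfrac{n(n-2)}{4}B .$$
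Multiplication by $u^{n/2-1}$ identifies the two solution spaces and commutes with $Z$. So $(g,W)$ and $(\hat g,\hat W)$ have the same wave trace.

They also have the same density $\tilde c_2\,d\mathrm{Vol}_h$. To see this, note that Killing's equation gives $\nabla_ZZ=u\nabla u$. Hence
$$g(\nabla_ZZ,\nabla_ZZ)=u^2B,\qquad \nabla^2u(Z,Z)=-uB,\qquad u\nabla^2u(Z,\nu)=g(\nabla_Z^2Z,\nu),$$
and therefore
$$\widehat{\mathrm{Ric}}(Z,Z)=\mathrm{Ric}(Z,Z)-A+B,$$
$$u^2\widehat{\mathrm{Ric}}(\nu,Z)=u^2\mathrm{Ric}(\nu,Z)+(n-2)g(\nabla_Z^2Z,\nu)-N\big(A-(n-1)B\big).$$
We have $\hat\nabla_ZZ=0$, $\hat\nu=u\nu$, $\hat N=N/u$ and $d\mathrm{Vol}_{\hat h}=u^{1-n}d\mathrm{Vol}_h$. So the density for $(\hat g,\hat W)$ is
$$u^{-n}\Big[N\Big(\tfrac16\widehat{\mathrm{scal}}-\hat W-\tfrac{n-2}{6}\widehat{\mathrm{Ric}}(Z,Z)\Big)+\tfrac13u^2\widehat{\mathrm{Ric}}(\nu,Z)\Big]d\mathrm{Vol}_h .$$
After substitution, the coefficients of $NA$ and $NB$ in the bracket are, respectively,
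$$\tfrac{n-1}{3}-\tfrac{n-2}{2}+\tfrac{n-2}{6}-\tfrac13=0,\qquad -\tfrac{n(n-1)}{6}+\tfrac{n(n-2)}{4}-\tfrac{n-2}{6}+\tfrac{n-1}{3}=\tfrac{n(n-2)}{12}.$$
The $NB$ term is thus the third term of (3), and what remains is exactly the other four terms.

**From now on we assume $u=1$.** Then $\nabla_ZZ=0$, so the orbits of $Z$ are geodesics, and (3) becomes
$$\tilde c_2=N\Big(\frac{\mathrm{scal}}6-W-\frac{n-2}{6}\mathrm{Ric}(Z,Z)\Big)+\frac13\mathrm{Ric}(\nu,Z). \tag{4}$$

## 3. The trace as an integral over $\Sigma$

Let $U(s)f=f\circ e^{sZ}$. For $\varphi\in C_c^\infty(\mathbb R)$ put $U_\varphi=\int\varphi(s)U(s)\,ds$.

**Lemma 1.** *Let $f\in H^\sigma_{\rm loc}$ for some $\sigma\in\mathbb R$, and suppose that $U_\varphi\Box f$ is smooth for every $\varphi$. Then $U_\varphi f$ is smooth for every $\varphi$. Each $C^\infty$ seminorm of $U_\varphi f$ is bounded in terms of a local $H^\sigma$ norm of $f$ and finitely many $C^\infty$ seminorms of the functions $U_{\varphi^{(2j)}}\Box f$. These estimates are uniform over $C^\infty$-compact families of data $(g,Z,W)$.*

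*Proof.* The operator $L=\Box-2Z^2$ is elliptic, because its principal symbol $g^{-1}(\xi,\xi)+2\xi(Z)^2$ is positive definite. Since $\Box$ commutes with the flow,
$$L\,U_\varphi f=U_\varphi\Box f-2U_{\varphi''}f .$$
All the $U_\varphi f$ lie in $H^\sigma_{\rm loc}$. By this identity and the interior elliptic estimate, they all lie in $H^{\sigma+2}_{\rm loc}$, with uniform bounds. Iterate. ∎

For $y\in\Sigma$, let $G_y$ be the solution of $\Box G_y=0$ with Cauchy data $(G_y,\nu G_y)|_\Sigma=(0,\delta_y)$. By Duhamel's principle $G_y=G_y^+-G_y^-$, where $G_y^\pm$ are the fundamental solutions at $y$ supported in the causal future and past of $y$.

**Lemma 2.** *For even $\varphi$,*
$$\langle T,\varphi\rangle=2\int_\Sigma \nu(U_\varphi G_y)(y)\,d\mathrm{Vol}_h(y). \tag{5}$$

*Proof.* Let $U(s)=(U_{jk}(s))_{j,k=1,2}$ act on the Cauchy data $(f,\nu f)|_\Sigma$ of solutions. By Lemma 1, $U_\varphi$ has a smooth kernel. So it is of trace class on $L^2(\Sigma)^2$, and its trace is obtained by integrating over the diagonal.

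Apply Gram–Schmidt to the generalized eigenfunctions, ordered along Jordan chains. In the resulting orthonormal basis $U_\varphi$ is triangular, with diagonal entries $\int\varphi(s)e^{-i\lambda s}ds$. Hence $\operatorname{tr}U_\varphi=\langle T,\varphi\rangle$.

By Green's formula, $U(s)$ preserves the form $\int_\Sigma(f_1\,\nu f_2-f_2\,\nu f_1)\,d\mathrm{Vol}_h$. It follows that $U_{11}(s)$ is the transpose of $U_{22}(-s)$. For even $\varphi$, the two diagonal blocks of $U_\varphi$ therefore have the same trace. The kernel of the second block is $\nu(U_\varphi G_y)(x)$, which gives (5). ∎

## 4. Comparison with a flat propagator

Fix $y\in\Sigma$. Choose normal coordinates $z=(t,x)\in\mathbb R\times\mathbb R^{n-1}$ at $y$ with $Z(y)=\partial_t$. Since the orbit of $y$ is a geodesic, it is the $t$-axis: $e^{sZ}y=(s,0)$.

Let $\eta$ be the Minkowski metric and $\Box_0=\partial_t^2-\Delta_x$. Put
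$$a=|\det g_{jk}|^{-1/4}=1+\tfrac1{12}\mathrm{Ric}_y(z,z)+O(|z|^3),\qquad q=a^{-1}\Box a. \tag{6}$$
Then
$$q(0)=W(y)-\tfrac16\mathrm{scal}(y). \tag{7}$$

**Lemma 3.** *If a distribution $f$ is invariant under the connected Lorentz group, then*
$$\Box(af)=a\,(\Box_0+q)f .$$

*Proof.* We have $\Box=-a^2\partial_j\,a^{-2}g^{jk}\partial_k+W$, so the product rule gives
$$a^{-1}\Box(af)=-\partial_j(g^{jk}\partial_kf)+qf .$$
It suffices to show that, for each $j$, the field $V=(g^{jk}-\eta^{jk})\partial_k$ annihilates $f$. By the Gauss lemma, the one-form $\alpha=\eta(V,\cdot)$ satisfies $\alpha_kz^k=0$. The homotopy formula of the Poincaré lemma then gives
$$\alpha_k(z)=z^l\int_0^1s\,(d\alpha)_{lk}(sz)\,ds .$$
The integral is smooth and antisymmetric in $l,k$. So $V$ is a combination, with smooth coefficients, of infinitesimal Lorentz transformations. Hence $Vf=0$. ∎

**Rescaling.** Define $g_\varepsilon,Z_\varepsilon,a_\varepsilon$ by evaluating the components of $g,Z,a$ at $\varepsilon z$. Let $\Box_\varepsilon$ be the wave operator of $g_\varepsilon$ with potential $\varepsilon^2W(\varepsilon z)$. These data are smooth in $\varepsilon$ and equal $\eta,\partial_t,1,\Box_0$ at $\varepsilon=0$. The field $Z_\varepsilon$ is a unit Killing field for $g_\varepsilon$. We write $U^\varepsilon_\varphi$ for its averaging operator.

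Put $G^\pm_\varepsilon(z)=\varepsilon^{n-2}G_y^\pm(\varepsilon z)$ and $G_\varepsilon=G_\varepsilon^+-G_\varepsilon^-$. Then $\Box_\varepsilon G_\varepsilon^\pm=\delta$, and a change of variables gives
$$\nu\big(U_{\varphi(\cdot/\varepsilon)}G_y\big)(y)=\varepsilon^{2-n}\,\nu\big(U^\varepsilon_\varphi G_\varepsilon\big)(0). \tag{8}$$
All estimates below hold on any fixed compact set once $\varepsilon$ is small. They are uniform in $y$ and in the choice of normal coordinates, by compactness of $\Sigma$ and of $O(n-1)$.

**The flat propagator.** For $|m|\le1$, let $E_m^\pm$ be the retarded and advanced fundamental solutions of $\Box_0+m$. They are Lorentz invariant by uniqueness. Explicitly, $E_m^\pm=\pm\mathbf 1_{\{\pm t>0\}}E_m$, where
$$E_m(t,x)=(2\pi)^{1-n}\int e^{ix\cdot\xi}\,\frac{\sin t\omega}{\omega}\,d\xi,\qquad \omega^2=|\xi|^2+m. \tag{9}$$
The function $\sin(t\omega)/\omega$ is entire in $\omega^2$, so negative $m$ causes no difficulty. It is uniformly bounded for bounded $t$, so the $E^\pm_m$ are bounded in $H^{-n}_{\rm loc}$.

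**Lemma 4.** *With $m=\varepsilon^2q(0)$,*
$$U^\varepsilon_\varphi G_\varepsilon=U^\varepsilon_\varphi(a_\varepsilon E_m)+O(\varepsilon^3)\quad\text{in }C^\infty .$$
*Moreover, $U^\varepsilon_\varphi(a_\varepsilon E_m)$ and its derivatives may be computed under the integral sign in (9).*

*Proof.* Put $r^\pm=G^\pm_\varepsilon-a_\varepsilon E^\pm_m$. By Lemma 3 and $a_\varepsilon(0)=1$,
$$\Box_\varepsilon r^\pm=\varepsilon^3\,b_\varepsilon E_m^\pm,\qquad b_\varepsilon(z)=a_\varepsilon(z)\,\frac{q(0)-q(\varepsilon z)}{\varepsilon}.$$
The family $b_\varepsilon$ is bounded in $C^\infty$. We check the two hypotheses of Lemma 1 for $\varepsilon^{-3}(r^+-r^-)$.

*First, $r^\pm=O(\varepsilon^3)$ in $H^{-n}_{\rm loc}$.* Near $y$, the causal future and past of $y$ are the cones $\{\pm t\ge|x|\}$, so $r^\pm$ is supported in the corresponding cone. Given a test function $\psi$ supported in a fixed compact set, solve $\Box_\varepsilon v=\psi$ with $v=0$ for large $\pm t$. The support of $v$ meets the cone in a fixed compact set. Near that set, the energy estimate gives $\|v\|_{H^n}\le C\|\psi\|_{H^n}$. Pairing with the volume density of $g_\varepsilon$, we obtain
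$$|\langle r^\pm,\psi\rangle|=\varepsilon^3|\langle b_\varepsilon E_m^\pm,v\rangle|\le C'\varepsilon^3\|\psi\|_{H^n}.$$

*Second, $U^\varepsilon_\varphi(b_\varepsilon E_m)$ is bounded in $C^\infty$ for every $\varphi$.* The part $|\xi|\le2$ of (9) is already bounded in $C^\infty$. For $|\xi|\ge2$, the phases $\Phi=x\cdot\xi\pm t\omega$ satisfy $|Z_\varepsilon\Phi|\ge|\xi|/2$, because $Z_\varepsilon=\partial_t+O(\varepsilon)$. Repeated integration by parts in the flow parameter shows that $U^\varepsilon_\varphi(b_\varepsilon e^{i\Phi})=O(|\xi|^{-k})$ in $C^\infty$ for every $k$. Integrating in $\xi$ proves the claim. The same argument with $a_\varepsilon$ in place of $b_\varepsilon$ proves the last sentence of the lemma.

Lemma 1 now gives $U^\varepsilon_\varphi(r^+-r^-)=O(\varepsilon^3)$ in $C^\infty$. ∎

## 5. Proof of the theorem

At the origin, write $\nu=N\partial_t+Y$ with $Y$ spatial. The flow of $Z_\varepsilon$ carries $\nu$ along the axis and preserves its inner product with $Z_\varepsilon$. On the axis $Z_\varepsilon=\partial_t$, and $g_\varepsilon(\partial_t,\cdot)=-dt$ by the Gauss lemma. So the image of $\nu$ at $(t,0)$ is $N\partial_t+Y_t$, where $Y_t$ is spatial and $Y_t=Y+O(\varepsilon)$ in $C^\infty$.

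Apply this vector to $a_\varepsilon e^{ix\cdot\xi}\sin(t\omega)/\omega$ at $(t,0)$. Integrate against $\varphi(t)\,dt$, and then over $\xi$. The term in which $Y_t$ differentiates $e^{ix\cdot\xi}$ is odd in $\xi$ and drops out. Lemma 4 therefore gives
$$\nu(U^\varepsilon_\varphi G_\varepsilon)(0)=\big\langle N(a_\varepsilon F_m)'+(Y_ta_\varepsilon)F_m,\ \varphi\big\rangle+O(\varepsilon^3), \tag{10}$$
where $a_\varepsilon$ and $Y_ta_\varepsilon$ are evaluated at $(t,0)$, and
$$F_m(t)=(2\pi)^{1-n}\int\frac{\sin t\omega}{\omega}\,d\xi\ \in\mathcal D'(\mathbb R).$$

The distribution $F_m$ is smooth in $m$. Indeed, for a test function $\psi$, the integral $\int\psi(t)\,\omega^{-1}\sin(t\omega)\,dt$ is entire in $\omega^2$ and decreases rapidly, with all derivatives, as $\omega^2\to+\infty$.

Write $F=F_0$, so that $F_m=F+O(\varepsilon^2)$. From (6), (7) and the identity $\partial_m\cos t\omega=-\frac t2\,\omega^{-1}\sin t\omega$, we get, modulo $O(\varepsilon^3)$,
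$$a_\varepsilon=1+\frac{\varepsilon^2t^2}{12}\mathrm{Ric}(Z,Z),\qquad Y_ta_\varepsilon=\frac{\varepsilon^2t}{6}\mathrm{Ric}(Y,Z),\qquad F_m'=F'+\frac{\varepsilon^2}{2}\Big(\frac{\mathrm{scal}}6-W\Big)tF .$$
All geometric quantities here are evaluated at $y$. The distribution $F$ is odd and homogeneous of degree $2-n$, so Euler's identity gives $(t^2F)'=(4-n)\,tF$. The distribution in (10) is therefore
$$NF'+\frac{\varepsilon^2}{2}\Big[N\Big(\frac{\mathrm{scal}}6-W\Big)+\frac{4-n}{6}N\,\mathrm{Ric}(Z,Z)+\frac13\mathrm{Ric}(Y,Z)\Big]tF+O(\varepsilon^3).$$
Since $Y=\nu-NZ$, the bracket is exactly the function $\tilde c_2(y)$ of (4).

It remains to identify $F'$ and $tF$. They are even and homogeneous, of degrees $1-n$ and $3-n$. One Gaussian integral normalizes both:
$$2\langle tF,e^{-t^2}\rangle=\langle F',e^{-t^2}\rangle=(2\pi)^{1-n}\sqrt\pi\int e^{-|\xi|^2/4}\,d\xi=\pi^{1-n/2}.$$
By (1), $F'=\pi^{-n/2}\mu_{n-1}$ and $tF=\frac12\pi^{-n/2}\mu_{n-3}$.

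Combining (5), (8) and (10), we conclude that
$$\varepsilon^{n-2}\langle T,\varphi(\cdot/\varepsilon)\rangle=\pi^{-n/2}\int_\Sigma\Big(2N\langle\mu_{n-1},\varphi\rangle+\frac{\varepsilon^2}{2}\,\tilde c_2\,\langle\mu_{n-3},\varphi\rangle\Big)d\mathrm{Vol}_h+O(\varepsilon^3).$$
This is (2) with $c_1=0$ and $c_2=\frac12\pi^{-n/2}\int_\Sigma\tilde c_2\,d\mathrm{Vol}_h$. By Section 2, the same holds for arbitrary $u$. Since $T$ depends only on the eigenvalues, the integral is a spectral invariant. ∎

The computation also recovers the leading coefficient $c_0=2\pi^{-n/2}\int_\Sigma Nu^{-n}\,d\mathrm{Vol}_h$ of [SZ1].

## 6. A complement: the last two terms can be omitted

We return to arbitrary $u$. The following is a weighted form of Komar's identity [K].

**Proposition.** *The second line of (3) has integral zero over $\Sigma$. Hence*
$$c_2=\frac{\pi^{-n/2}}{2}\int_\Sigma\Big[\Big(\frac{\mathrm{scal}}6-W\Big)u^2-\frac{n-2}{6}\mathrm{Ric}(Z,Z)+\frac{n(n-2)}{12}g(\nabla u,\nabla u)\Big]u^{-n}\,N\,d\mathrm{Vol}_h .$$

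*Proof.* The tensor $S_{jk}=u^{2-n}\nabla_jZ_k$ is antisymmetric. We use three identities for Killing fields:
$$\nabla^j\nabla_jZ_k=-\mathrm{Ric}_{kl}Z^l,\qquad u\nabla u=\nabla_ZZ,\qquad \nabla_{\nabla_ZZ}Z=\nabla_Z^2Z .$$
The last holds because $[Z,\nabla_ZZ]=0$. Together they give
$$-\nu^k\nabla^jS_{jk}=u^{2-n}\mathrm{Ric}(\nu,Z)+(n-2)u^{-n}g(\nabla_Z^2Z,\nu),$$
which is three times the second line of (3).

Take coordinates with $Z=\partial_0$ and $\Sigma=\{x^0=0\}$. Then $\nu^\flat=-N\,dx^0$ and $\sqrt{|\det g|}=N\sqrt{\det h}$. By the antisymmetry of $S$,
$$-\nu^k\nabla^jS_{jk}=\frac1{\sqrt{\det h}}\sum_{j\ge1}\partial_j\big(\sqrt{\det h}\;NS^{j0}\big).$$
This is a divergence on the closed manifold $\Sigma$, so its integral vanishes. ∎

The density $N\,d\mathrm{Vol}_h$ is the contraction of the spacetime volume density with $Z$. The formula in the Proposition is therefore an integral over the space of Killing orbits, and is visibly independent of the choice of $\Sigma$.

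## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BGP] C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, European Mathematical Society, 2007.

[BP] T. S. Bunch and L. Parker, Feynman propagator in curved spacetime: a momentum-space representation, *Phys. Rev. D* 20 (1979), 2499–2510.

[DK] J. S. Dowker and G. Kennedy, Finite temperature and boundary effects in static space-times, *J. Phys. A* 11 (1978), 895–920.

[F1] D. V. Fursaev, Statistical mechanics, gravity, and Euclidean theory, arXiv:hep-th/0107089.

[F2] D. V. Fursaev, Spectral asymptotics of eigen-value problems with non-linear dependence on the spectral parameter, arXiv:hep-th/0201219.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[HW] S. Hollands and R. M. Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, *Comm. Math. Phys.* 231 (2002), 309–345.

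[K] A. Komar, Covariant conservation laws in general relativity, *Phys. Rev.* 113 (1959), 934–936.

[R] L. Ronge, Extracting Hadamard coefficients from Green's operators, arXiv:2303.09976; and Formulas for Hadamard coefficients in terms of Green's operators, arXiv:2604.25763.

[SZ1] A. Strohmaier and S. Zelditch, A Gutzwiller trace formula for stationary space-times, *Adv. Math.* 376 (2021), 107434.

[SZ2] A. Strohmaier and S. Zelditch, Heat and wave kernel expansions for stationary spacetimes, arXiv:2308.12148.
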